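\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Gal}{\mathrm{Gal}}
\begin{document}

\title{\bf The Fermat equation in infinite towers of class fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent It is shown that Fermat's Last Theorem holds, for all sufficiently divisible exponents, in the union of the ring class fields of $\ell$-power conductor over any imaginary quadratic field, for any prime $\ell$. The quartic Fermat equation can have infinitely many solutions in these fields. The proof uses a $p$-adic division process on Fermat Jacobians, Hilbert reciprocity and elliptic units, and needs no bound for a Mordell--Weil rank. The same method shows that Fermat's Last Theorem holds for almost all exponents in every field $\Q(\mu_{m^\infty})$, apart from solutions in roots of unity.
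\end{abstract}

\section{Introduction.}

Let $K$ be an imaginary quadratic field of discriminant $-d$ and class number $h$, and let $\Omega_f$ be its ring class field of conductor $f$. When $-d\equiv 1$ (mod 8), Lynch and Morton [20] proved that every $\Omega_f$ with odd $f$ is generated by a solution of $x^4+y^4=1$. For an odd prime $\ell$, this curve of genus 3 therefore has infinitely many points in
$$\Omega_{\ell^\infty}=\bigcup_{m\ge 0}\Omega_{\ell^m},$$
although this field is only a finite extension of the anticyclotomic $\Z_\ell$-extension of $K$. So the theorems of Faltings and of Mordell--Weil both fail there. Our main result is that Fermat's Last Theorem nevertheless holds in the whole tower, once the exponent is suitably chosen. \bigskip

\noindent {\bf Theorem 1.1.} Let $K$ be any imaginary quadratic field and $\ell$ any prime. There is an integer $n_0$ such that, for every multiple $n$ of $n_0$, the equation
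$$x^n+y^n=1 \eqno{(1.1)}$$
has no solution in $\Omega_{\ell^\infty}$ with $xy\neq 0$. If $p$ is any prime which splits in $K$ and does not divide $6h\ell(\ell^2-1)$, one may take $n_0$ of the form $2^cp^a$ for odd $\ell$, and $3^cp^a$ for $\ell=2$. \bigskip

This follows from a finiteness theorem for what is classically called the second case, in which the exponent is explicit. \bigskip

\noindent {\bf Theorem 1.2.} With $K,\ell,p$ as above, the curve $X^{p^2}+Y^{p^2}+Z^{p^2}=0$ has only finitely many points in $\Omega_{\ell^\infty}$ whose reduction satisfies $XYZ=0$ at every prime above $p$. \bigskip

For example, if $K=\Q(\sqrt{-31})$, then $x^4+y^4=1$ has infinitely many solutions in $\Omega_{3^\infty}$, while $x^{400}+y^{400}=1$ has only finitely many. (See Section 7.) In the class fields of $\Q$ the method reaches many more exponents. \bigskip

\noindent {\bf Theorem 1.3.} Let $m\ge 1$. Suppose that $n$ is divisible by a prime $p\ge 5$ with $p\nmid m$, and by a second odd prime. Then (1.1) has only finitely many solutions in $\Q(\mu_{m^\infty})$. \bigskip

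\noindent {\bf Corollary.} For a set of exponents $n$ of density 1, every solution of (1.1) in $\Q(\mu_{m^\infty})$ has $xy=0$ or consists of roots of unity. \bigskip

Parshin and Zarhin conjectured that Faltings' theorem remains true in cyclotomic $\Z_\ell$-extensions (see [25]), and Theorem 1.3 contains cases of this conjecture. The usual approach is to find a quotient of the Jacobian with finitely generated Mordell--Weil group, as Kato's theorem [14] does for modular quotients. Kolyvagin [18] and Freitas, Kraus and Siksek [8] have treated the Fermat equation in individual layers of cyclotomic towers. We know of no earlier result like Theorem 1.1 for a general ring class tower. The usual approach is not expected to give Theorem 1.2: for $p\equiv 3$ (mod 4), root numbers predict that every $\Q$-isogeny factor of the Jacobian has infinite rank in $\Omega_{\ell^\infty}$. (This prediction is not used below.) Our method does not treat prime exponents, and it does not give an effective value of $n_0$. \medskip

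In the proof we compare a solution $P$ with a conjugate $P'$ which is $p$-adically close to it. In Section 2 we divide $(P')-(P)$ locally by a power of $p$, and show that the Kummer classes of the quotient record the first $p$-adic digit in which $P$ and $P'$ differ. The construction is in the spirit of Anderson [2]. In Section 3 we show that these local classes are almost always global, provided certain class groups have bounded $p$-rank. Dividing by $p$ before applying a Selmer condition is a device of McCallum [21] and of Poonen and Stoll [22]. Section 4 supplies the facts we need about class groups and units. In Section 5 Hilbert's reciprocity law confines the digits to a space of bounded dimension, which forces $P$ into a fixed layer of the tower. In Section 6 complex conjugation plays the same role. \medskip

Section 4 follows the strategy of Sinnott [26] and Hida [12], and treats the torsion of the Galois group as in Cornut and Vatsal [4]. Related results on class groups were deduced from Hida's theorem by Kundu and Lei [19]. Hida's proof is known to give non-vanishing for infinitely many characters, but we need it for all but finitely many (see [3]). We therefore give a complete argument, using a method of Edixhoven and Richard [6].

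\section{Division of divisors on the Fermat curve.}

Throughout Sections 2 and 3, $p\ge5$ is a prime and $n$ is of one of two kinds. \medskip

(A) $n=p^2$. We set $n_p=p^2$, $q=1$ and $\Xi=\mu_p-\{1\}$. \smallskip

(B) $n=pq$, with $q\ge 3$ odd and prime to $p$. We set $n_p=p$ and $\Xi=\mu_q$. \medskip

\noindent Let $F_n$ be the curve $X^n+Y^n+Z^n=0$, and let $J$ be the Jacobian of
$$C:\quad y^{n_p}=-(1+t^n).$$
The {\it pair} $(X,Y)$ defines a map $F_n\to C$, by $t=X/Y$ and $y=(Z/Y)^{n/n_p}$. By cyclic permutation, so do the pairs $(Y,Z)$ and $(Z,X)$. For $\xi,\xi'\in\mu_n$ the divisor of $u=(t+\xi)/(t+\xi')$ is divisible by $n_p$. Evaluating $u$ on divisors gives, over any field $k$ of characteristic 0, a homomorphism
$$\kappa_{\xi,\xi'}:J(k)\to k(\xi,\xi')^\times/(k(\xi,\xi')^\times)^{n_p}.$$
It is the Kummer map followed by the Weil pairing with a torsion point. Over a number field, its values therefore have valuation divisible by $n_p$ at all primes not dividing $n$. \medskip

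Now let $k$ be a finite unramified extension of $\Q_p$ containing $\mu_q$, let $k'=k(\mu_p)$, and let $O,O'$ be their rings of integers. Fix a primitive $p$-th root of unity $\zeta$, and $\lambda\in\Q_p(\zeta)$ with $\lambda^{p-1}=-p$ and $\zeta\equiv1+\lambda$ (mod $\lambda^2$). Then
$$\zeta\equiv\sum_{j=0}^{p-2}\frac{\lambda^j}{j!}\quad(\textrm{mod } p).\eqno{(2.1)}$$
Put $\rho=|\lambda|^{-1}$. Since $p\ge5$, we have $|p|\rho\le|p|^{3/4}<|\lambda|$. \bigskip

\noindent {\bf Lemma 2.1.} The reductions of the points of $F_n(k)$ lie in a finite subset of $\mathbb{P}^2(\Fb)$ which is independent of $k$. \medskip

\noindent {\it Proof.} Only finitely many points of the reduced curve have $XYZ=0$. At any other point, $U=(X/Y)^{n/p}$ and $V=(Z/Y)^{n/p}$ are units with $U^p+V^p+1=0$. Then $V\equiv-(U+1)$ (mod $p$), so $V^p\equiv-(U+1)^p$ (mod $p^2$). Hence $U$ reduces to a root of $((U+1)^p-U^p-1)/p$. $\square$ \bigskip

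At most one coordinate of a point $P\in F_n(k)$ vanishes in the reduction. The {\it parameter} at $P$ will mean $Y/Z$ if $Y$ vanishes, $Z/X$ if $Z$ vanishes, and $X/Y$ otherwise. We scale the coordinates so that the denominator of the parameter is 1. By cyclic symmetry, we may assume in the proofs that the parameter is $x=X/Y$. We then write $P=(x_0:1:z_0)$, where $z_0$ is a unit. \bigskip

\noindent {\bf Lemma 2.2.} There is an analytic embedding $P(w)=(x_0+pw:1:z(w))$ of the open disc $|pw|<|\lambda|$ in $F_n$, defined over $k$, with $|z(w)-z_0|\le|pw|$. Every point of $F_n(k)$ with the same reduction as $P$ is $P(w)$ for some $w\in O$. If $p\mid x_0$ and $|w|\le\rho$, then $|z(w)-z_0|\le|p^9w|$. \medskip

\noindent {\it Proof.} Put $x=x_0+pw$. The inequalities $|\binom ni|\le|n/i|$ and $|\lambda|^{i-1}\le|i|$ give $|x^n-x_0^n|\le|npw|$. Hence
$$z(w)=z_0\exp\Big(\frac1n\log\Big(1-\frac{x^n-x_0^n}{z_0^n}\Big)\Big)$$
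converges, and $|z(w)-z_0|=|x^n-x_0^n|/|n|$. The second assertion holds because the $n$-th roots of unity in $k$ are distinct modulo $p$. For the third, use $|x^n-x_0^n|\le|pw|\,|p|^{3(n-1)/4}$ and $n\ge15$. $\square$ \bigskip

Let $(X,Y,Z)$ be the reduction of $P$, and let $\delta\in O/p$. Let $(\dot X,\dot Y,\dot Z)$ be the solution of
$$X^{n-1}\dot X+Y^{n-1}\dot Y+Z^{n-1}\dot Z=0\eqno{(2.2)}$$
whose entry is $\delta$ at the numerator of the parameter and $0$ at its denominator. To the pair $(X,Y)$ we attach the rational function
$$R(T)=\frac{\dot X+T\dot Y}{X+TY}\ \ \textrm{ if } Z\neq0,\qquad R(T)=0\ \ \textrm{ if } Z=0,\eqno{(2.3)}$$
and similarly for the other pairs. It is linear in $\delta$. Finally, set
$$\mathcal K(k)=k'^\times/(k'^\times)^{n_p}(1+p^2O').$$

\noindent {\bf Proposition 2.3.} Let $P,P'\in F_n(k)$ have the same reduction, and suppose that the parameter of $P'$ exceeds that of $P$ by $p^{\nu+1}\delta$, with $\nu\ge0$ and $\delta\in O$. Choose a pair, and let $D\in J(k)$ be the corresponding image of $(P')-(P)$. Then there is an $E\in J(k)$ for which $p^\nu E-D$ is torsion and
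$$\kappa_{\xi,\xi'}(E)=1+p\,(R(\xi)-R(\xi'))\quad\textrm{in }\mathcal K(k),\quad\textrm{for all }\xi,\xi'\in\Xi.\eqno{(2.4)}$$

\noindent {\it Proof.} We have $P'=P(w_0)$ with $w_0=p^\nu\delta$. The coefficients of $(1-w_0T)^{1/p^\nu}=\sum b_iT^i$ satisfy $|b_i|\le|i!|^{-1}\le\rho^i$. Factor the truncated series as
$$\sum_{i=0}^Nb_iT^i=\prod_{i=1}^N(1-w_iT).$$
Then $|w_i|\le\rho$, and taking logarithms shows that $\sum_{i\ge1} w_i^j=p^{-\nu}w_0^j$ for $1\le j\le N$. Consequently, if a power series $g$ converges on $|w|\le\rho$ and $g(0)=0$, then
$$\lim_{N\to\infty}\sum_{i=1}^Ng(w_i)=p^{-\nu}g(w_0).\eqno{(2.5)}$$
The divisor $\sum_{i=1}^N(P(w_i))-N(P)$ is rational over $k$. Let $E$ be a limit point of its images in the compact group $J(k)$. On an open disc in a curve, the logarithm of the Jacobian is computed by termwise integration [16, Section 3]. So (2.5) gives $p^\nu\log E=\log D$, which is the first assertion. \medskip

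Suppose that $|u(P(w))/u(P)-1|<|\lambda|$ for $|w|\le\rho$. Applying (2.5) to the logarithm of this quotient gives
$$\kappa_{\xi,\xi'}(E)=\exp\Big(p^{-\nu}\log\frac{u(P')}{u(P)}\Big).\eqno{(2.6)}$$
If the coordinate not in the chosen pair is a unit at $P$, then so are the linear forms in the numerator and denominator of $u$. They vary by at most $|p|\rho$, so (2.6) applies. The coordinates of $P'$ and $P$ differ by $p^{\nu+1}(\dot X,\dot Y,\dot Z)$ modulo $p^{\nu+2}$, and (2.4) follows. \medskip

In the remaining case $p\mid x_0$, the pair is $(Y,Z)$, and the linear forms are $1+\xi z$. If both have absolute value at least $|\lambda|$ at $P$, then (2.6) applies by Lemma 2.2, and its right side is $1$ modulo $p^8$. In case (A) this covers all of $\Xi$. In case (B) it covers every $\xi\in\mu_n$ but one, and the last is handled by the relation $\prod_{\xi\in\mu_n}\kappa_{\xi,\xi'}=1$. $\square$

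\section{A criterion for finiteness.}

Let $\Omega$ be the union of an increasing chain of Galois number fields $L$, which contain $\mu_q$ and are unramified at $p$. Put $L'=L(\mu_p)$. The word {\it bounded} will always mean bounded independently of $L$. We assume the following. \medskip

(H1) $\Gal(\Omega/\Q)$ has an open subgroup which is abelian, topologically finitely generated, and of order prime to $p$. \smallskip

(H2) $\Omega$ has only finitely many primes dividing $n$. \smallskip

(H3) The class group of $L'$ has bounded $p$-rank. \bigskip

\noindent {\bf Lemma 3.1.} Let $A$ be the pro-$p$ completion of $\prod_{v\mid p}J(L_v)$, and let $M\subset A$ be the image of $J(L)\otimes\Z_p$. The torsion subgroup of $A/M$ has a bounded number of generators. \medskip

\noindent {\it Proof.} By the exact sequence $A[p]\to(A/M)[p]\to M/p\to A/p$ and (H2), it suffices to bound the kernel of $J(L)/p\to A/p$. Let $S$ be the set of primes of $L'$ dividing $n$, and $G_S$ the Galois group of the maximal extension of $L'$ unramified outside $S$. For a finite $\F_p[G_S]$-module $B$, put
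$$s(B)=\dim\ker\Big(H^1(G_S,B)\to\prod_{v\in S}H^1(L'_v,B)\Big).$$
The groups $J(L_v)/p$ with $v\mid q$ are bounded, and $p\nmid[L':L]$. So it is enough to bound $s(J[p])$. For a submodule $B'\subset B$, the long exact sequences give
$$s(B)\le s(B')+s(B/B')+|S|\dim B.$$
Also, $s(\F_p)$ is bounded by (H3). It remains to check that $G_S$ acts on $J[p]$ through a $p$-group. \medskip

The branch points of $C\to\mathbb{P}^1$ are rational over $\Q(\mu_n)$. The Galois group of that field therefore acts trivially on the mod $p$ homology of their complement. Hence it acts through a pro-$p$ group on the pro-$p$ fundamental group based at $t=0$. Since $C\to\mathbb{P}^1$ is cyclic of $p$-power degree, $J[p]$ is a subquotient of this fundamental group. Finally, $L(\mu_n)/L'$ is a $p$-extension. $\square$ \bigskip

The {\it type} of a point of $F_n(\Omega)$ is the list of its reductions at the primes above $p$. There are finitely many types, by Lemma 2.1 and (H2). Fix one. We consider only fields $L$ which contain a point of this type, and in which the primes above $p$ do not split further. An element $\delta=(\delta_v)$ of $O_L/p$ then determines a function $R_v$, as in (2.3), for each pair and each $v\mid p$. \medskip

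Call $\delta$ {\it global} if, for each pair and all $\xi,\xi'\in\Xi$, there is an $\alpha\in L(\Xi)^\times$ which has valuation divisible by $n_p$ at all primes not dividing $n$, and satisfies
$$\alpha=1+p\,(R_v(\xi)-R_v(\xi'))\quad\textrm{in }\mathcal K(L_v),\quad\textrm{for all }v\mid p.\eqno{(3.1)}$$
The global elements form an $\F_p$-subspace $W_L$ of $O_L/p$. \bigskip

\noindent {\bf Proposition 3.2.} If $\dim W_L$ is bounded, then $F_n(\Omega)$ has only finitely many points of the given type. \medskip

\noindent {\it Proof.} Let $x_v$ be the parameter at $v$. Suppose that $P,P'\in F_n(L)$ have the given type, and that $p^{\nu+1}$ divides $x_v(P')-x_v(P)$ in $L_v$ for every $v\mid p$. Form the vector
$$\Big(\frac{x_v(P')-x_v(P)}{p^{\nu+1}}\ \textrm{mod } v\Big)_{v\mid p}\in O_L/p.\eqno{(3.2)}$$
Let $T_L$ be the span of all these vectors, as $P,P'$ and $\nu\ge0$ vary. By Proposition 2.3, for each $\delta\in T_L$ and each pair, the right sides of (3.1) are the Kummer classes of an element of $A$ which is torsion modulo $M$. The groups $\mathcal K(L_v)$ are killed by $p^2$. So Lemma 3.1 shows that, on a subgroup of bounded index in $T_L$, they are the classes of an element of $J(L)$. Thus $T_L\cap W_L$ has bounded index in $T_L$, and $\dim T_L\le b$ for some constant $b$. \medskip

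Let $\Gamma_0$ be an open subgroup as in (H1) which fixes the primes above $p$ and the given type. It preserves $T_L$. Let $\Gamma_1$ be the subgroup of $|GL_b(\F_p)|$-th powers in $\Gamma_0$. Then $\Gamma_1$ is open and acts trivially on every $T_L$. \medskip

Suppose that some $P$ of the given type is moved by $\Gamma_1$. Take $\nu$ maximal such that (3.2) is defined for $P'=\sigma P$ and all $\sigma\in\Gamma_1$, and call the resulting vectors $\delta_\sigma$. They are not all zero. But
$$\delta_{\sigma\tau}=\delta_\sigma+\sigma\delta_\tau=\delta_\sigma+\delta_\tau,$$
and $\Gamma_1$ has order prime to $p$, which is a contradiction. So all points of this type lie in the number field fixed by $\Gamma_1$, and they are finite in number by Faltings' theorem [7]. $\square$

\section{Elliptic units in the ring class tower.}

Let $K,\ell,p$ be as in Theorem 1.1, with $(p)=\fp\bar\fp$. Put
$$\mathcal O_m=\Z+\ell^mO_K,\quad j_m=j(\mathcal O_m),\quad L_m=\Omega_{\ell^m},\quad G=\Gal(\Omega_{\ell^\infty}/K).$$
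The ray class field modulo $p\ell^m$ has degree prime to $p$ over $K$. We fix an embedding $\overline\Q\to\overline\Q_p$ inducing $\fp$, and write $W$ for the Witt vectors of $\Fb$. Characters take values in $\Fb^\times$, and $\omega$ is the cyclotomic character. \medskip

Call an element of $G$ {\it rational} if it is the Artin symbol of a fractional ideal prime to $\ell$. An ideal with trivial symbol has a generator in $K\cap\Z_\ell^\times\subset\Q$. Hence the symbols of $\fp$ and $\bar\fp$ have infinite order, so that $\Omega_{\ell^\infty}$ has finitely many primes above $p$. It also follows that the rational torsion elements correspond bijectively to the divisors of $\mathfrak D$, the product of the ramified primes of $K$ not dividing $\ell$. \bigskip

\noindent {\bf Lemma 4.1.} Let $\tau_1,\dots,\tau_e\in G$ be distinct modulo rational elements, and let $N\ge1$. Let $m$ run through any infinite set of positive integers and $\sigma$ through $\Gal(\overline\Q/K(\mu_N))$. Then the reductions of the points $(\sigma\tau_1j_m,\dots,\sigma\tau_ej_m)$ are Zariski dense in $\mathbb{A}^e$ over $\Fb$. \medskip

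\noindent {\it Proof.} Call the set of reductions $\Sigma$. The elliptic curves in question are canonical lifts of their ordinary reductions. So $\Sigma$ is infinite and each coordinate is injective on it. Let $Z$ be a component of positive dimension of its closure. The coordinates of the generic point of $Z$ are transcendental. They are the $j$-invariants of elliptic curves $E_1,\dots,E_e$ over a finitely generated field. \medskip

These curves are pairwise non-isogenous over the algebraic closure. An isogeny of degree $M$ between $E_1$ and $E_2$ would specialize to infinitely many points of $\Sigma$ and lift to characteristic 0. For infinitely many $m$, the restriction of $(\tau_1/\tau_2)^{\pm1}$ to $L_m$ would then be the symbol of an idele $s$ with $s\mathcal O_m$ of index $M$ in $\mathcal O_m$. If $i=v_\ell(M)<m$, then $s_\ell\in\Q_\ell^\times(1+\ell^{m-i}O_K\otimes\Z_\ell)$. So $(\tau_1/\tau_2)^{\pm1}$ agrees on $L_{m-i}$ with the symbol of an integral ideal, prime to $\ell$, of norm at most $M$. There are finitely many such ideals, so $\tau_1/\tau_2$ would be rational. \medskip

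We claim that for all large primes $r$, the geometric Galois group maps onto $PSL_2(\F_r)^e$ through its action on the groups $E_i[r]$. It maps onto each factor by Igusa [13]. As the factors are simple and non-abelian, it suffices to consider two at a time. If the claim fails for $E_1$ and $E_2$, Goursat's lemma shows that their projective representations are isomorphic on the geometric Galois group. That group is normal and its image has trivial centralizer, so they are isomorphic on the whole Galois group. Comparing determinants, $E_1[r]$ and $E_2[r]$ differ by a twist of order at most 2. But if two non-CM curves over a finitely generated field have $r$-division fields whose compositum has bounded degree over their intersection, for infinitely many $r$, then the curves are geometrically isogenous [9]. This proves the claim. \medskip

Let $T_r$ be the correspondence on $\mathbb{A}^e$ given by an $r$-isogeny in each coordinate. By the claim, $T_rZ$ is irreducible for large $r$. Take $r\equiv1$ (mod $Nd$). The Artin symbol of a prime above $r$ permutes $\Sigma$ and carries $\Sigma\cap Z$ into $T_rZ$. Since $T_r$ is a finite correspondence, the image is dense in $T_rZ$. So the closure of $\Sigma$ contains $T_rZ$. Above the generic point of $Z$, this contains a product of $e$ sets with $r+1$ elements each. No non-zero polynomial vanishes on such products for arbitrarily large $r$. $\square$ \bigskip

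We recall Kummer's logarithmic derivatives. If $B$ is a flat $\Z_p$-algebra, then a unit $u$ of $B\otimes\Z_p[\zeta]$ can be written uniquely modulo $p$ as
$$u\equiv u_0\exp\Big(\sum_{j=1}^{p-2}\varphi_j(u)\lambda^j\Big),\qquad u_0,\ \varphi_j(u)\in B/p,$$
where the exponential is truncated at $\lambda^{p-1}$. The maps $\varphi_j$ are homomorphisms, and they commute with specialization of $B$. \medskip

For lattices $\Lambda\subset\Lambda'$ of index prime to 6, put
$$\Theta(z;\Lambda,\Lambda')=\frac{\Delta(\Lambda)}{\Delta(\Lambda')}\prod_{0\neq t\in\Lambda'/\Lambda}\frac{\Delta(\Lambda)}{(\wp(z,\Lambda)-\wp(t,\Lambda))^6}.$$
(See [5, Ch. II] for its properties.) For lattices and points in $K$, the Artin symbol of an idele $s$ acts on this value by multiplying $z,\Lambda,\Lambda'$ by $s^{-1}$. Fix a split prime $\fa\nmid6p\ell$ of $K$, and set
$$\eta_m=\Theta(1/p;\,\mathcal O_m,\,\fa^{-1}\mathcal O_m).$$
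This number is a unit above $p$. It lies in the class field $M_m$ belonging to the ideles in $\hat{\mathcal O}_m^\times$ which are $1$ modulo $p$. The field $M_m$ contains $L_m'$, and it embeds in the fraction field of $W[\zeta]$. \bigskip

\noindent {\bf Proposition 4.2.} Let $m$ be sufficiently large and $1\le j\le p-2$. Let $\theta$ be a character of $\Gal(M_m/K)$ which does not factor through $M_{m-1}$, and which equals $\omega^j$ on the inertia group of $\fp$. Then
$$\sum_\sigma\theta(\sigma)^{-1}\varphi_j(\sigma\eta_m)\neq0.\eqno{(4.1)}$$
The same holds with $\bar\fp$ in place of $\fp$. \medskip

\noindent {\it Proof.} Suppose that the sum vanishes for infinitely many $m$. We first shorten it. Write $\Gal(\bigcup M_m/K)=\mathcal G_0\times\Gamma$, with $\mathcal G_0$ finite and $\Gamma\cong\Z_\ell$. For large $m$, the group $\Gamma_m$ fixing $M_m$ lies in $\Gamma$ and is the kernel of $\theta$ on $\Gamma$. Let $\mathbf k$ be the field generated over $\F_p$ by the roots of unity of order $2\ell|\mathcal G_0|$, and let $\ell^s$ be the $\ell$-part of $|\mathbf k^\times|$. \medskip

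The vanishing persists when $\eta_m$ is replaced by a conjugate. It also persists when $\theta$ is replaced by $\theta^p$, since a Frobenius element fixing $\zeta$ raises the values of $\varphi_j$ to the $p$-th power. We average over the conjugates of $\theta$ over $\mathbf k$, whose number is a power of $\ell$. A root of unity of $\ell$-power order outside $\mathbf k$ has trace zero. So only the terms in $\mathcal G_0\times\Gamma_{m-s}/\Gamma_m$ survive. \medskip

Let $\mathcal G_1\subset\mathcal G_0$ consist of the elements with rational image in $G$. Let $\tau_1=1,\dots,\tau_e$ represent $\mathcal G_0/\mathcal G_1$, extend them to $\overline\Q$, and put $H=\mathcal G_1\times\Gamma_{m-s}/\Gamma_m$. For every $\gamma\in\Gal(\overline\Q/K)$ we obtain
$$\sum_{i=1}^e\theta(\tau_i)^{-1}\sum_{\sigma\in H}\theta(\sigma)^{-1}\varphi_j(\gamma\tau_i\sigma\eta_m)=0.\eqno{(4.2)}$$

Next we express the inner sum on a fixed modular curve. Write $O_K=\Z[\varpi]$, and let $B$ be the norm of $\fa\mathfrak D$. The group $\mathcal G_1$ is represented by the units modulo $p$ and the divisors of $\mathfrak D$. For $m\ge2s$, the ideles $1+a\ell^{m-s}\varpi$ at $\ell$ identify $\Gamma_{m-s}/\Gamma_m$ with $\Z/\ell^s$. Put $N=pB\ell^{2s}$. Since $SL_2(\Z)$ maps onto $SL_2(\Z/N)$, there is a basis $w_1,w_2$ of $\mathcal O_m$, with $\tau=w_1/w_2$ in the upper half-plane, such that
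$$\frac{w_1}{pB}\in(\bar\fp\fa\mathfrak D)^{-1}\mathcal O_m,\qquad\frac{w_2}p\in\fp^{-1}\mathcal O_m,$$
and such that, modulo $\ell^{2s}\mathcal O_m$, we have $w_1\equiv1$ and $w_2\equiv c\,\ell^m\varpi$ with $c\in\Z$ prime to $\ell$. Comparing completions, we see that the lattices and points which occur in $\sigma\eta_m$ for $\sigma\in H$ are $w_2$ times
$$\Z\tau_{b,a}+\Z\quad\textrm{and}\quad\frac{i_1\tau_{b,a}+i_2}p,\qquad\textrm{where }\ \tau_{b,a}=\frac\tau b+\frac{pa}{\ell^s}.\eqno{(4.3)}$$
Here $b\mid B$, $a$ runs modulo $\ell^s$, and $i_1,i_2\in\F_p^\times$. \medskip

Let $Y/\Z_{(p)}$ classify elliptic curves with an isomorphism $\mu_N\times\Z/N\cong E[N]$ respecting the Weil pairing. It is a smooth curve with geometrically irreducible fibres [17, Ch. II]. Let $x_m$ be the point given by $\tau$. This point and its conjugates over $K$ lie in $Y(W)$, because $E[\fp]\cong\mu_p$ and $E[\bar\fp]\cong\Z/p$ over $W$. By (4.3) we have $\sigma\eta_m=U_\sigma(x_m)$, where $U_\sigma$ is a function on $Y\otimes\Z[\mu_N]$ taken from a finite set independent of $m$. It is a unit, since $i_1\neq0$. Define regular functions on $Y_{\Fb}$ by
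$$f_i=\sum_{\sigma\in H}\theta(\sigma)^{-1}\varphi_j(\tau_iU_\sigma),$$
where $\tau_i$ acts on $\mu_N$. After passing to an infinite set of $m$, we may assume that $j$, the $f_i$ and the $\theta(\tau_i)$ do not depend on $m$. For $\gamma$ fixing $\mu_N$, equation (4.2) reads
$$\sum_{i=1}^e\theta(\tau_i)^{-1}f_i(\gamma\tau_ix_m)=0.$$
By Lemma 4.1 this relation holds identically on $Y^e_{\Fb}$. Hence $f_1$ is constant. \medskip

We contradict this by expanding $f_1$ in powers of $Q=e^{2\pi i\tau}$. Up to a constant, $\Theta(z;\Lambda,\Lambda')$ is $g(z,\Lambda)^{12[\Lambda':\Lambda]}g(z,\Lambda')^{-12}$, where $g$ is the Siegel function. Up to a monomial, the Siegel function of (4.3) is
$$\prod_{\pm}\ \prod_{\substack{t>0\\ t\equiv\pm i_1\ (p)}}\big(1-\zeta^{\pm i_2}\epsilon^{at}Q^{t/(pb)}\big),\qquad\epsilon=e^{2\pi i/\ell^s},$$
where we take $\zeta=e^{2\pi i/p}$. By (2.1),
$$\varphi_j(1-\zeta^{i_2}T)=-\frac{i_2^j}{j!}\sum_{\nu\ge1}\nu^{j-1}T^\nu.$$
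The Siegel functions with $b=B$ enter $f_1$ with weights $c_0\psi(a)\theta_1(i_1)i_2^{-j}$. Here $c_0\neq0$, $\psi$ is a faithful character of $\Z/\ell^s$, and $\theta_1$ is a character of $\F_p^\times$. The last factor arises because inertia acts on $E[\fp]$ by $\omega$. The weights are even in $(i_1,i_2)$, since the unit $-1$ modulo $p$ has trivial Artin symbol. \medskip

Choose a prime $r\nmid B$ with $r\equiv1$ (mod $p$) and $\psi(a)\epsilon^{ar}=1$ in $\Fb$ for all $a$. Only the terms with $b=B$ and $t\nu=r$ contribute to $Q^{r/(pB)}$. Its coefficient is
$$-\frac{2c_0\,\ell^s(p-1)}{j!}\,\big(\theta_1(r)+r^{j-1}\big)=\frac{4c_0\,\ell^s}{j!}\neq0.$$
This is the required contradiction. The argument for $\bar\fp$ is symmetric. $\square$ \bigskip

Let $V(L_m')\subset L_m'^\times/(L_m'^\times)^p$ consist of the classes whose valuations away from $p$ are divisible by $p$. \bigskip

\noindent {\bf Proposition 4.3.} a) The $p$-class groups of the fields $L_m'$ have bounded order. \smallskip

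b) Outside a finite set of characters $\chi$ of $G$, independent of $m$, the $\chi\omega^2$-eigenspace of $\Fb\otimes V(L_m')$ injects into the local classes above $\fp$, and also into those above $\bar\fp$. \medskip

\noindent {\it Proof.} We use Rubin's theorem ([23, Theorem 3.3], [24, Theorem 1]): if $F/K$ is abelian and $p\nmid6[F:K]$, then corresponding character components of the $p$-class group of $F$ and of the $p$-part of the units modulo elliptic units have the same order. We apply it to the ray class field $F$ modulo $p\ell^m$. All the degrees involved are prime to $p$, so eigenspaces do not change when we pass between $F$ and its subfields. \medskip

By the distribution relation, $\eta_m$ is, up to a root of unity, the product of the numbers $\Theta(1/p+t;\ell^mO_K,\fa^{-1}\ell^mO_K)$ over $t\in\mathcal O_m/\ell^mO_K$. So each $\sigma\eta_m/\eta_m$ is an elliptic unit of $F$. Let $\chi$ have exact level $m$, with $m$ large, and let $\theta=\chi\omega^j$ with $1\le j\le p-2$. Since $\theta\neq1,\omega$, the $\theta$-eigenspace of the units modulo $p$-th powers has dimension 1. By (4.1) it is spanned by the projection of an elliptic unit, and $\varphi_j$ is non-zero on it. By Rubin's theorem, the $\theta$-component of the class group vanishes. Since $\theta$ is ramified at $\fp$ and $\bar\fp$, the same unit spans the $\theta$-eigenspace of $\Fb\otimes V(L_m')$. This proves b). \medskip

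For a) it remains to treat $\theta=\chi$. If this component of the class group were non-zero, Kummer theory would give a non-zero $\omega\chi^{-1}$-eigenspace in the radical of an unramified extension of $L_m'$. This radical lies in $V(L_m')$. Its elements are congruent to $p$-th powers modulo $p$, so $\varphi_1$ kills them. This contradicts the case $j=1$. Hence only finitely many characters contribute to the class groups. $\square$

\section{The Fermat equation in ring class fields.}

We now take $n=p^2$, $\Omega=\Omega_{\ell^\infty}$ and $L=L_m$. Condition (H1) is clear, and (H2) and (H3) were proved in Section 4. \medskip

Let $e_j$ be the idempotent of $\Z_p[\Gal(L'/L)]$ belonging to $\omega^j$. In the notation of Section 2, for $2\le j\le p-2$ the $e_j$-part of the pro-$p$ completion of $k'^\times$ is $\exp(\lambda^jO)$. Let $V_j$ be the space of all $\varepsilon\in O_L/p$ for which $(\exp(\lambda^j\varepsilon_v))_{v\mid p}$ is the localization of an element of $e_jV(L')$. It is stable under $\Gal(L/\Q)$. \bigskip

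\noindent {\bf Lemma 5.1.} The space $V_2\cap V_{p-2}$ has bounded dimension. \medskip

\noindent {\it Proof.} We first compute a $p$-th power Hilbert symbol in $k'$. For $a,b\in O^\times$, put $1-x=\exp(a\lambda^2)$ and $1-y=\exp(b\lambda^{p-2})$. Then $xy\equiv ab\lambda^p$ (mod $\lambda^{p+1}$). The equation $(1+\lambda T)^p=1-xy$ reduces to $T^p-T=-ab$, so it defines an unramified extension. In particular, $1-xy$ pairs trivially with units. The Steinberg relation for $(1-x)+x(1-y)=1-xy$ now gives
$$(1-x,1-y)=(1-xy,x)=\zeta^{\pm2\,\mathrm{Tr}(ab)}.$$
Here the trace is from $O/p$ to $\F_p$, and the sign does not depend on $k$. The formula is also true, trivially, if $p\mid ab$. Two elements of $V(L')$ have trivial symbols away from $p$. So Hilbert's reciprocity law yields
$$\mathrm{Tr}(\varepsilon\varepsilon')=0\qquad\textrm{for }\varepsilon\in V_2,\ \varepsilon'\in V_{p-2},\eqno{(5.1)}$$
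where the trace is now from $O_L/p$ to $\F_p$. \medskip

Extend scalars to $\Fb$, and let $\varepsilon\in V_2\cap V_{p-2}$ be a $\chi$-eigenvector for $G$. Let $\iota:O_L\to\Fb$ be the reduction map above $\fp$, and let $c$ be complex conjugation. As $c$ acts on $G$ by inversion, $\varepsilon\cdot c\varepsilon$ is fixed by $\Gal(L/\Q)$. Thus (5.1) gives
$$0=\mathrm{Tr}(\varepsilon\cdot c\varepsilon)=[L:\Q]\,\iota(\varepsilon)\,\iota(c\varepsilon).$$
Being an eigenvector, $\varepsilon$ therefore vanishes at all embeddings above $\fp$, or at all embeddings above $\bar\fp$. By Proposition 4.3b), $\varepsilon=0$ unless $\chi$ lies in a fixed finite set. Each eigenspace of $\Fb\otimes O_L$ has dimension 2, and the lemma follows. $\square$ \bigskip

\noindent {\it Proof of Theorem 1.2.} Fix a type for which $XYZ=0$ at every $v\mid p$. Write $\delta\in W_L$ as $\delta_1+\delta_2+\delta_3$, where the terms are supported at the primes with $X=0$, $Y=0$ and $Z=0$, respectively. For the pair $(X,Y)$, formula (2.3) becomes
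$$R(T)=\delta_1T^{-1}-\delta_2T.$$
Take $\xi=\zeta$ and $\xi'=\zeta^g$, where $g$ is a primitive root modulo $p$, and let $\alpha$ be as in (3.1). For $j=2$ or $p-2$, the group $e_j(1+p^2O')$ consists of $p^2$-th powers. So by (2.1), the class $e_j\alpha$ is locally
$$\exp\Big(p\,\frac{1-g^j}{j!}\,\lambda^j\big((-1)^j\delta_1-\delta_2\big)\Big)$$
modulo $p^2$-th powers. In particular it is a $p$-th power at every prime above $p$, and its $p$-th root generates an unramified extension of $L'$. \medskip

By (H3), for $\delta$ in a subgroup of bounded index in $W_L$, we can choose $\alpha$ so that $e_j\alpha=\beta^p$ with $\beta\in L'$. We do this for both values of $j$ and all three pairs. The valuations of $\alpha$ away from $p$ are divisible by $p^2$, so $\beta\in V(L')$. Considering $e_j\beta$, we find that
$$\delta_1-\delta_2\in V_2,\qquad\delta_1+\delta_2\in V_{p-2},$$
together with the cyclic permutations of these relations. Since $\delta_1-\delta_2=(\delta_3+\delta_1)-(\delta_2+\delta_3)$, it follows that $\delta_1-\delta_2$ lies in $V_2\cap V_{p-2}$. So does $\delta_2-\delta_3$. The $\delta_i$ have disjoint supports, so these two differences determine $\delta$. Hence $\dim W_L$ is bounded by Lemma 5.1, and Proposition 3.2 completes the proof. $\square$ \bigskip

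\noindent {\it Proof of Theorem 1.1.} Put $r=2$ if $\ell$ is odd and $r=3$ if $\ell=2$. The residue field $\mathbf F$ of $\Omega$ above $p$ is a $\Z_\ell$-extension of a finite field. So the $r$-part of $\mathbf F^\times$ has finite order $r^c$. Let $r^cp^a\mid n$ with $a\ge2$, and let $(x,y)$ be a solution of (1.1) with $xy\neq0$. Consider the point
$$P=(x^{n/p^2}:y^{n/p^2}:-1)\in F_{p^2}(\Omega).$$

Suppose that $x$ and $y$ are both units at some $v\mid p$, and let $u$ be the residue of $x^n$. By Lemma 2.1, $u$ lies in a finite set independent of $n$. The Teichm\"uller representatives satisfy $[u]+[1-u]\equiv1$ (mod $p^{a+1}$). If $a$ is large, this must be an equality, and then $u$ has order 6. But $u$ is an $r^c$-th power in $\mathbf F^\times$, so its order is prime to $r$. This is impossible. \medskip

Hence $P$ belongs to the finite set of Theorem 1.2. Fix a layer $L$ over which this set is defined. As $\Omega/L$ has degree prime to $p$, the numbers $x^{n/p^2}$ and $y^{n/p^2}$ are $p^{a-2}$-th powers in $L$. They lie in a fixed finite subset of $L^\times$, so for large $a$ they are roots of unity. Then $x$ and $y$ are units above $p$, which we have just excluded. $\square$

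\section{The Fermat equation in cyclotomic fields.}

\noindent {\it Proof of Theorem 1.3.} We may assume that $n=pq$, with $q\neq p$ an odd prime, and that $4q\mid m$. Take $\Omega=\Q(\mu_{m^\infty})$ and $L=\Q(\mu_{m^i})$. Conditions (H1) and (H2) are clear. Condition (H3) is Friedman's extension [10] of Washington's theorem: since $p\nmid m$, the $p$-part of the class number of $\Q(\mu_{pm^i})$ is bounded as $i\to\infty$. \medskip

Fix a type. By (H2) and (H3), for $\delta$ in a subgroup of bounded index in $W_L$, all the numbers $\alpha\in L$ in (3.1) can be taken to be units. Then $\alpha/\bar\alpha$ is a root of unity in $L$, and hence a $p$-th power. By Proposition 3.2, it suffices to show that this forces $\delta=0$. \medskip

Suppose that $\delta_v\neq0$. Transport the data at $\bar v$ to $v$ by complex conjugation, and mark them with a prime. For each pair, (3.1) shows that $R(\xi)-R'(\xi^{-1})$ is independent of $\xi\in\mu_q$. This is a rational function of degree at most 2, and $q\ge3$. Therefore
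$$R(T)-R'(1/T)\ \textrm{ is constant.}\eqno{(6.1)}$$

First suppose that a coordinate vanishes at $v$, say $X=0$. For the pair $(X,Y)$, the function $R$ has a pole at $0$, so (6.1) gives $Y'=0$. For the pair $(Z,X)$ it has a pole at $\infty$, so $Z'=0$. But two coordinates cannot vanish together. \medskip

Now suppose that $x=X/Y$ and $z=Z/Y$ are finite and non-zero. By (2.2), $\dot x$ and $\dot z$ are non-zero. So $R$ is non-constant for the pairs $(X,Y)$ and $(Y,Z)$. Comparing the poles in (6.1), and then the values at $0$ and $\infty$, gives
$$x'=1/x,\qquad z'=1/z,\qquad\dot x'/x'=-\dot x/x,\qquad\dot z'/z'=-\dot z/z.$$
From $1+x^n+z^n=0=1+x^{-n}+z^{-n}$ we see that $x^n$ and $z^n$ are the two primitive cube roots of unity. Equation (2.2) at the two points reads
$$x^n\frac{\dot x}x+z^n\frac{\dot z}z=0,\qquad x^{-n}\frac{\dot x}x+z^{-n}\frac{\dot z}z=0.$$
The determinant of this system has square $-3\neq0$. So $\delta_v=\dot x=0$, a contradiction. $\square$ \bigskip

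\noindent {\it Proof of the Corollary.} We adapt the argument of Granville [11] and Heath-Brown [15]. Let $n_1$ satisfy the hypothesis of Theorem 1.3. If $(x,y)$ is a solution for the exponent $n_1t$, then $(x^t,y^t)$ lies in a fixed finite set. Hence $x$ and $y$ have height $O(1/t)$. By [1], a non-zero element of an abelian field which is not a root of unity has height at least $(\log5)/12$. So the assertion holds for all large multiples of $n_1$. Finally, the density of the integers which have no such divisor $n_1\le z$ tends to $0$ as $z\to\infty$. $\square$

\section{Examples.}

\noindent 1. Let $K=\Q(\sqrt{-31})$ and $\ell=3$, so that $h=3$. The prime $p=5$ satisfies the hypotheses of Theorem 1.2. The polynomial in Lemma 2.1 is
$$\frac{(U+1)^5-U^5-1}5=U(U+1)(U^2+U+1).$$
The residue fields above 5 in the anticyclotomic $\Z_3$-extension of $K$ contain no root of $U^2+U+1$. So every point over this field is in the second case, and $x^{25}+y^{25}=1$ has only finitely many solutions there. \medskip

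\noindent 2. For the same field, $[\Omega_{3^m}:K]=4\cdot3^m$ for $m\ge1$. So the 2-part of the multiplicative group of a residue field above 5 has order dividing 16. If $x^{400}+y^{400}=1$ with $x,y$ units at such a prime, then $x^{80}$ reduces to a root of $U^2-U+1$. But this root has order 6 and is not a 16-th power. Hence $x^{400}+y^{400}=1$ has only finitely many solutions in $\Omega_{3^\infty}$, while by [20] every layer is generated by a solution of $x^4+y^4=1$. \medskip

\noindent 3. Let $K=\Q(\sqrt{-7})$ and $\ell=3$. We may take $p=11$. For all sufficiently large $a$ and $c$, the equation (1.1) with $n=2^c11^a$ has only trivial solutions in $\Omega_{3^\infty}$.

\section{References.}

\noindent [1] F. Amoroso and R. Dvornicich, A lower bound for the height in abelian extensions, J. Number Theory 80 (2000), 260-272. \medskip

\noindent [2] G.W. Anderson, Torsion points on Jacobians of quotients of Fermat curves and $p$-adic soliton theory, Invent. Math. 118 (1994), 475-492. \medskip

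\noindent [3] A. Burungale, W. He, Y. Tian and X. Ye, Mod $\ell$ non-vanishing of self-dual Hecke $L$-values over CM fields and applications, arXiv:2508.19706. \medskip

\noindent [4] C. Cornut and V. Vatsal, CM points and quaternion algebras, Doc. Math. 10 (2005), 263-309. \medskip

\noindent [5] E. de Shalit, {\it Iwasawa Theory of Elliptic Curves with Complex Multiplication}, Academic Press, 1987. \medskip

\noindent [6] B. Edixhoven and R. Richard, A mod $p$ variant of the Andr\'e--Oort conjecture, Rend. Circ. Mat. Palermo 69 (2020). \medskip

\noindent [7] G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, Invent. Math. 73 (1983), 349-366. \medskip

\noindent [8] N. Freitas, A. Kraus and S. Siksek, On asymptotic Fermat over $\Z_p$-extensions of $\Q$, Algebra Number Theory 14 (2020). \medskip

\noindent [9] G. Frey and M. Jarden, Horizontal isogeny theorems, Forum Math. 14 (2002), 931-952. \medskip

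\noindent [10] E. Friedman, Ideal class groups in basic $\Z_{p_1}\times\cdots\times\Z_{p_s}$-extensions of abelian number fields, Invent. Math. 65 (1982), 425-440. \medskip

\noindent [11] A. Granville, The set of exponents for which Fermat's Last Theorem is true has density one, C. R. Math. Rep. Acad. Sci. Canada 7 (1985), 55-60. \medskip

\noindent [12] H. Hida, Non-vanishing modulo $p$ of Hecke $L$-values, in {\it Geometric Aspects of Dwork Theory}, de Gruyter, 2004. \medskip

\noindent [13] J. Igusa, Fibre systems of Jacobian varieties III, Amer. J. Math. 81 (1959), 453-476. \medskip

\noindent [14] K. Kato, $p$-adic Hodge theory and values of zeta functions of modular forms, Ast\'erisque 295 (2004), 117-290. \medskip

\noindent [15] D.R. Heath-Brown, Fermat's Last Theorem for ``almost all'' exponents, Bull. London Math. Soc. 17 (1985), 15-16. \medskip

\noindent [16] E. Katz, J. Rabinoff and D. Zureick-Brown, Uniform bounds for the number of rational points on curves of small Mordell--Weil rank, Duke Math. J. 165 (2016), 3189-3240. \medskip

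\noindent [17] N.M. Katz, $p$-adic interpolation of real analytic Eisenstein series, Ann. of Math. 104 (1976), 459-571. \medskip

\noindent [18] V.A. Kolyvagin, Fermat's equation over the tower of cyclotomic fields, Izv. Math. 65 (2001). \medskip

\noindent [19] D. Kundu and A. Lei, Growth of $p$-parts of ideal class groups and fine Selmer groups in $\Z_q$-extensions with $p\neq q$, arXiv:2302.13744. \medskip

\noindent [20] R. Lynch and P. Morton, The quartic Fermat equation in Hilbert class fields of imaginary quadratic fields, arXiv preprint, 2014. \medskip

\noindent [21] W.G. McCallum, The arithmetic of Fermat curves, Math. Ann. 294 (1992), 503-511. \medskip

\noindent [22] B. Poonen and M. Stoll, Most odd degree hyperelliptic curves have only one rational point, Ann. of Math. 180 (2014), 1137-1166. \medskip

\noindent [23] K. Rubin, The ``main conjectures'' of Iwasawa theory for imaginary quadratic fields, Invent. Math. 103 (1991), 25-68. \medskip

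\noindent [24] K. Rubin, More ``main conjectures'' for imaginary quadratic fields, in {\it Elliptic Curves and Related Topics}, CRM Proc. Lecture Notes 4, 1994, 23-28. \medskip

\noindent [25] S. Siksek and R. Visser, Curves with few bad primes over cyclotomic $\Z_\ell$-extensions, arXiv:2302.02514. \medskip

\noindent [26] W. Sinnott, On a theorem of L. Washington, Ast\'erisque 147-148 (1987), 209-224.

\end{document}
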